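\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exam}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Degrees of equivariant endomorphisms]
{Notes on degrees of equivariant endomorphisms of projective spaces}
\author{Claude}
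\date{Autonomous unpublished manuscript}

\begin{abstract}
Miasnikov, Stout and Williams determined the degrees of the rational functions
that commute with a given finite subgroup of $\PGL_2(\C)$. We solve the same
problem for the projective plane, by a criterion on eigenspaces. In every
dimension, the criterion decides all degrees prime to the order of the group
and all sufficiently large degrees. It can fail in a small degree on $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

An endomorphism $f$ of $\PP^N=\PP^N(\C)$ of degree $d$ is given by $N+1$ forms
of degree $d$ without a common zero. For $d\ge2$, the group $\Aut(f)$ of
projective transformations commuting with $f$ is finite (see \cite{Le}).
Which groups occur for given $N$ and $d$ is a basic question on the moduli of
dynamical systems; see \cite[\S10]{Survey} for the context. For a finite subgroup
$G\subset\PGL_{N+1}(\C)$, put
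\[
D(G)=\{d\ge1 \mid G\subset\Aut(f)\text{ for some endomorphism $f$ of degree $d$}\}.
\]

For $N=1$, the equivariant maps were described by Klein and by Doyle-McMullen
(\cite{DM}), and $D(G)$ was determined by Miasnikov-Stout-Williams (\cite{MSW}).
For arbitrary $N$, de Faria-Hutz (\cite{dFH}) proved that every finite group
commutes with infinitely many endomorphisms. Crass (\cite{Cr}) studied the
Valentiner group, and Manes-Silverman (\cite{MS}) classified the quadratic maps of
$\PP^2$ with large automorphism group. For reflection groups, equivariant systems
of parameters of suitable degrees were constructed by Kraft (see \cite{Ha}) and,
through rational Cherednik algebras, in \cite{BEG,GG}. These already give some of
the degrees in Theorem~\ref{th:prim} below. To our knowledge, no description of
$D(G)$ for a general group $G$ has been given for any $N\ge2$.

There is a simple obstruction. Set $V=\C^{N+1}$ and take a finite subgroup
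$\Gamma\subset\GL(V)$ that maps onto $G$. For a subgroup $H\subset\Gamma$ and a
linear character $\psi$ of $H$, let $V^{H,\psi}$ be the subspace on which $H$ acts
by $\psi$. Call $d$ \emph{admissible} for $G$ if $\Gamma$ has a linear character
$\chi$ such that
\[
\dim V^{H,\psi}\le\dim\,(V\otimes\chi)^{H,\psi^d}\qquad\text{for all $(H,\psi)$.}
\]
This depends only on $G$, and only on the class of $d$ modulo the exponent of
$\Gamma$. We prove that it is the only obstruction in the following cases.

\begin{Thm}\label{th:main}
Every $d\in D(G)$ is admissible. Conversely, an admissible $d$ belongs to $D(G)$
as soon as one of the following conditions holds:
\begin{enumerate}[\rm(a)]
\item $N\le2$;
\item $d$ is prime to $|G|$;
\item $d\ge|G|-1$;
\item $V$ is irreducible and is induced from a linear character of a subgroup.
\end{enumerate}
The converse is false for $N=3$, $d=4$ and a certain group of order $16$.
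\end{Thm}

Thus the problem is settled for the plane, for all groups and all degrees. For
$N\ge3$ the solution is not complete: for each group, finitely many degrees may be
left undecided. Still, $D(G)$ is eventually periodic with explicit residue
classes, and it contains every $d$ congruent to $1$ modulo the exponent of
$\Gamma$.

The main tool is a deformation from characteristic $p$. There the Frobenius map is
equivariant and has no base point, and we lift it to characteristic zero by
averaging. The use of Frobenius for one prime at a time, followed by composition,
is familiar from work on the Adams conjecture (\cite{Qu,AT}; see also \cite{MP}).
The dimension count of \S\ref{ss:count} is a standard device, used for instance for
weighted complete intersections (\cite{IF}).

\section{Review on covariants and linear groups}

\subsection{Covariants}
Let $\Gamma$ be a finite group, and let $V$ and $W$ be complex representations of
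the same dimension $n\ge2$. A \emph{covariant of degree $d$} is a
$\Gamma$-equivariant homogeneous polynomial map $F\colon V\to W$ of degree $d$. It
is \emph{finite} if $F^{-1}(0)=\{0\}$, that is, if the resultant of its components
is not zero. We use three operations on finite covariants.
\begin{enumerate}[(1)]
\item They can be composed, and the degrees multiply.
\item For a linear character $\varepsilon$, the map $F$ is also a covariant
$V\otimes\varepsilon\to W\otimes\varepsilon^d$.
\item Applying $\tau\in\Aut(\C)$ to the coefficients gives a finite covariant
$V^\tau\to W^\tau$. The isomorphism class of $V^\tau$ depends only on the image of
$\tau$ in the abelian group $\Gal(\Q^{\mathrm{ab}}/\Q)$.
\end{enumerate}

A \emph{lift} of a finite group $G\subset\PGL(V)$ is a finite subgroup
$\Gamma\subset\GL(V)$ that maps onto $G$. If $F$ represents an endomorphism
commuting with $G$, then $F(gv)=\chi(g)\,gF(v)$ for a linear character $\chi$ of
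$\Gamma$. Hence $d\in D(G)$ if and only if there is a finite covariant
$V\to V\otimes\chi$ of degree $d$ for some $\chi$.

For a pair $(V,W)$, consider the condition
\begin{equation}\tag{$\mathrm{C}_d$}
\dim V^{H,\psi}\le\dim W^{H,\psi^d}\quad
\text{for all $H\subset\Gamma$ and all linear characters $\psi$ of $H$.}
\end{equation}
For cyclic $H$, it says that the multiplicity of an eigenvalue $\zeta$ of an
element on $V$ is at most the multiplicity of $\zeta^d$ on $W$.

\begin{Lem}\label{lem:basic}
Let $G$ be the image of $\Gamma$ in $\PGL(V)$.
\begin{enumerate}[\rm(i)]
\item If a finite covariant $V\to W$ of degree $d$ exists, then $(\mathrm{C}_d)$
holds.
\item Assume $(\mathrm{C}_d)$. Then any lift of $G$ acts on $W$, with the same
projective action, in such a way that $(\mathrm{C}_d)$ still holds and the
covariants of degree $d$ are unchanged.
\item $G$ has a lift whose order has the same prime divisors as $|G|$.
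\end{enumerate}
\end{Lem}

\begin{proof}
(i) A covariant sends $V^{H,\psi}$ into $W^{H,\psi^d}$, and fewer than $m$ forms in
$m$ variables have a non-trivial common zero.

(ii) Let $\rho_V$, $\rho_W$ be the two actions. By $(\mathrm{C}_d)$, an element
acting on $V$ by a scalar $t$ acts on $W$ by $t^d$. So
$t\rho_V(g)\mapsto t^d\rho_W(g)$ is a well-defined representation of
$\widetilde G=\C^\times\rho_V(\Gamma)$, which contains every lift of $G$. A
homogeneous map of degree $d$ is equivariant for a lift if and only if it is
equivariant for $\widetilde G$. If $V^{H,\psi}\ne0$, then neither this space nor
$W^{H,\psi^d}$ changes when $H$ is replaced by $\C^\times\rho_V(H)$ and $\psi$ by
the character through which this group acts on $V^{H,\psi}$. Hence
$(\mathrm{C}_d)$ also depends only on the action of $\widetilde G$.

(iii) In the preimage of $G$ in $\SL(V)$, the scalars of order prime to $|G|$ form
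a normal Hall subgroup. Take a complement, by the Schur-Zassenhaus theorem.
\end{proof}

Part (i) is the first assertion of Theorem~\ref{th:main}, and part (ii) shows that
admissibility does not depend on the lift.

\subsection{Primitive groups in dimensions two and three}\label{ss:groups}
Put $\omega=e^{2\pi i/3}$. An irreducible representation of dimension $2$ or $3$ is
either primitive or induced from a linear character. The primitive finite
subgroups of $\PGL_2(\C)$ are $A_4$, $S_4$ and $A_5$. Those of $\PGL_3(\C)$ form six
conjugacy classes (\cite{Bl}). We list them with a lift $\Gamma\subset\SL_3(\C)$ and
the classical facts that we need (\cite{Bl,AD,El,Cr,Atlas}).

\smallskip\noindent
(H) \emph{The Hessian group of order $216$ and its subgroups of orders $72$ and
$36$.} Let $\Gamma$ be the preimage in $\SL_3(\C)$. It has a normal Heisenberg
subgroup $E$ of order $27$, which acts irreducibly and whose commutator subgroup
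consists of the scalars $1,\omega,\omega^2$. For the orders $216$ and $72$, the
group $\Gamma$ contains a quaternion group of order $8$. The group of order $36$
preserves a smooth cubic curve, with $j=1728$.

\smallskip\noindent
(I) \emph{The icosahedral group $\Gamma=G=A_5$.} Its two irreducible
representations of dimension $3$ have character field $\Q(\sqrt5)$ and are Galois
conjugate. In a suitable basis, $\Gamma$ has entries in
$\Z[\frac12,\frac{1+\sqrt5}2]$ and contains the cyclic permutation of the
coordinates.

\smallskip\noindent
(K) \emph{Klein's group $\Gamma=G=\PSL_2(\mathbf F_7)$.} The character field is
$\Q(\sqrt{-7})$. In a suitable basis, $\Gamma$ has entries in
$\Z[\frac17,\zeta_7]$, and contains the cyclic permutation of the coordinates and
$\mathrm{diag}(\zeta_7,\zeta_7^2,\zeta_7^4)$.

\smallskip\noindent
(V) \emph{The Valentiner group $G=A_6$.} Here $\Gamma=3.A_6$ is perfect and
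contains the group (I). It has four faithful irreducible representations of
dimension $3$, permuted simply transitively by $\Gal(\Q(\omega,\sqrt5)/\Q)$. In each
of them, the elements of $G$ of order $2$, $4$, $5$ have lifts of the same order
with eigenvalues
\[
(1,-1,-1),\qquad(1,i,-i),\qquad(1,\zeta,\zeta^{-1})\quad(\zeta^5=1,\ \zeta\ne1),
\]
and the lifts of the elements of order $3$ have trace $0$. There are $45$ elements
of order $2$, $90$ of order $4$, and two classes of $72$ elements of order $5$. The
traces on the last two classes are $(1\pm\sqrt5)/2$. Every $G$-invariant plane curve
has degree at least $6$, and every $G$-orbit in $\PP^2$ has at least $36$ points.

\section{Main results}

\subsection{}\label{ss:count}
Let $C$ be a vector space of covariants $V\to W$ of degree $d$. The \emph{rank} of
$C$ at a point $[v]\in\PP(V)$ is the dimension of $\{F(v)\mid F\in C\}$.

\begin{Prop}\label{prop:count}
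Suppose that $\PP(V)$ is a finite union of locally closed subsets $Y$ such that the
rank of $C$ at each point of $Y$ exceeds $\dim Y$. Then the finite covariants form
a non-empty Zariski open subset of $C$.
\end{Prop}

\begin{proof}
The subset is open, being the complement of the zeros of the resultant. For each
$Y$, the variety $\{([v],F)\in Y\times C\mid F(v)=0\}$ has fibers over $Y$ of
dimension less than $\dim C-\dim Y$. So its image in $C$ is not dense.
\end{proof}

\begin{Cor}\label{cor:large}
Let $G$ be the image of $\Gamma$ in $\PGL(V)$. If $(\mathrm{C}_d)$ holds and
$d\ge|G|-1$, then there is a finite covariant $V\to W$ of degree $d$.
\end{Cor}

\begin{proof}
Let $Y_{H,\psi}$ be the set of lines whose stabilizer is $H$ and on which $H$ acts
by $\psi$. It is locally closed, of dimension less than $\dim V^{H,\psi}$. Take
$[v]\in Y_{H,\psi}$ and $w\in W^{H,\psi^d}$. The orbit of $[v]$ has at most $d+1$
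points. So there is a product $\varphi$ of $d$ linear forms which vanishes at all
these points except $[v]$, and which satisfies $\varphi(v)=1$. The covariant
\[
F(x)=\frac1{|H|}\sum_{g\in\Gamma}\varphi(g^{-1}x)\,gw
\]
takes the value $w$ at $v$. Hence the space of all covariants of degree $d$ has
rank at least $\dim W^{H,\psi^d}>\dim Y_{H,\psi}$ at $[v]$, and
Proposition~\ref{prop:count} applies.
\end{proof}

\subsection{}
For a prime $p$, let $\CO$ be the ring of Witt vectors of $\overline{\mathbf F}_p$,
let $K$ be its field of fractions, and let $\phi$ be its Frobenius automorphism.
An algebraic closure $\overline K$ is isomorphic to $\C$ as a field.

\begin{Defn}
The prime $p$ is \emph{good} for $V$ if, for some identification
$\overline K\simeq\C$ and some basis of $V$, all elements of $\Gamma$ act by
matrices over $\CO$, and a Sylow $p$-subgroup acts by permutation matrices.
\end{Defn}

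If $p\nmid|\Gamma|$, then $p$ is good. Indeed, $K$ contains the $|\Gamma|$-th roots
of unity, so $V$ is defined over $K$ by Brauer's theorem, and $\Gamma$ stabilizes
an $\CO$-lattice. By \S\ref{ss:groups}, the prime $3$ is good for the groups (I) and
(K).

Let $\sigma_p\in\Gal(\Q^{\mathrm{ab}}/\Q)$ raise the roots of unity of order prime
to $p$ to the $p$-th power and fix those of $p$-power order. For
$d=\prod p^{a_p}$, put $\sigma_d=\prod\sigma_p^{a_p}$. Then
$\sigma_d(\zeta)=\zeta^d$ for every root of unity $\zeta$ of order prime to $d$.

\begin{Thm}\label{th:frob}
If every prime divisor of $d$ is good for $V$, then there is a finite covariant
$V\to V^{\sigma_d}$ of degree $d$.
\end{Thm}

\begin{proof}
First let $d=p$ be a prime. Let $\rho\colon\Gamma\to\GL_n(\CO)$ and the Sylow
subgroup $P$ be as in the definition, and put $\rho'=\phi\circ\rho$. The cyclotomic
polynomials of $p$-power order are irreducible over $K$. So $\phi$ extends to an
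automorphism of $\overline K$ which acts on the roots of unity as $\sigma_p$. Hence
$\rho'$ affords $V^{\sigma_p}$.

Put $F_0(x)=(x_1^p,\dots,x_n^p)$. On $P$ we have $\rho'=\rho$, and $F_0$ commutes
with permutation matrices. Therefore
\[
F(x)=\frac1{(\Gamma:P)}\sum_{gP\in\Gamma/P}\rho'(g)\,F_0\bigl(\rho(g)^{-1}x\bigr)
\]
is well defined. It is a covariant from $\rho$ to $\rho'$ with coefficients in
$\CO$. Since $\phi(a)\equiv a^p$ modulo $p$, every term of the sum is congruent to
$F_0$. Thus $F\equiv F_0$ modulo $p$. The resultant is a polynomial with integer
coefficients which equals $1$ at $F_0$. So the resultant of $F$ is a unit of $\CO$,
and $F$ is finite.

By Galois conjugation we obtain a finite covariant $V^\tau\to V^{\sigma_p\tau}$ of
degree $p$ for every $\tau$. Composing such maps gives the theorem for all $d$.
\end{proof}

\begin{Cor}\label{cor:coprime}
Let $G$ be the image of $\Gamma$ in $\PGL(V)$. If $(\mathrm{C}_d)$ holds and $d$ is
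prime to $|G|$, then there is a finite covariant $V\to W$ of degree $d$.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:basic} we may assume that $d$ is prime to $|\Gamma|$. Then
$\zeta\mapsto\zeta^d$ is injective on the $|\Gamma|$-th roots of unity. Since
$\dim V=\dim W$, condition $(\mathrm{C}_d)$ for cyclic subgroups shows that the
eigenvalues of each element on $W$ are the $d$-th powers of its eigenvalues on $V$,
with multiplicities. Thus $W\simeq V^{\sigma_d}$, and Theorem~\ref{th:frob} applies.
\end{proof}

\subsection{}
We now treat the small dimensions, beginning with everything except the primitive
groups of the plane.

\begin{Prop}\label{prop:small}
Let $\Gamma\subset\GL(V)$ and $W=V\otimes\chi$, and assume $(\mathrm{C}_d)$. There is
a finite covariant $V\to W$ of degree $d$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $V$ is irreducible and induced from a linear character;
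\item $\Gamma$ is abelian and $n\le3$;
\item $n=2$;
\item $n=3$ and $V$ is reducible.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Write $V=\Ind_H^\Gamma\psi$. Then $W^{H,\psi^d}\ne0$, so there is a non-zero
homomorphism $\Ind_H^\Gamma\psi^d\to W$. It is an isomorphism, because $W$ is
irreducible of the same dimension. In the bases given by coset representatives,
$(x_i)\mapsto(x_i^d)$ is a finite covariant $\Ind_H^\Gamma\psi\to\Ind_H^\Gamma\psi^d$.

\smallskip
(ii) We write characters additively. Let $\chi_1,\dots,\chi_n$ be the characters of
$V$, so that those of $W$ are $\eta_j=\chi_j+\chi$. For a non-empty subset $I$ of
$\{1,\dots,n\}$, let $S_I$ be the set of sums of $d$ characters $\chi_i$ with
$i\in I$, repetitions being allowed. Let $r_I$ be the number of $j$ with
$\eta_j\in S_I$. The points whose non-zero coordinates are indexed by $I$ form a
set of dimension $|I|-1$, on which the monomial covariants span a space of rank
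$r_I$. By Proposition~\ref{prop:count}, it suffices to prove $r_I\ge|I|$.

By $(\mathrm{C}_d)$, each $d\chi_i$ is one of the $\eta_j$. This settles the case
where the $d\chi_i$ $(i\in I)$ are pairwise distinct.

Suppose $I=\{1,2\}$ and $d\chi_1=d\chi_2$. The group $L$ generated by
$\chi_2-\chi_1$ has order dividing $d$, so $S_I=d\chi_1+L$. This is the set of
characters that agree with $d\chi_1$ on $H=\ker(\chi_2-\chi_1)$. Condition
$(\mathrm{C}_d)$ for $(H,\chi_1|_H)$ gives $r_I\ge2$.

Suppose finally $I=\{1,2,3\}$ and, after renumbering, $d\chi_1=d\chi_2$. We claim
that $d\chi_i=\eta_i$ for some $i$. Otherwise $d\chi_1=d\chi_2=\eta_3$. By the
previous case, $\eta_3+L$ contains $\eta_j$ for $j=1$ or $2$. Then
$\chi_3-\chi_j\in L$, and so $d\chi_3=d\chi_j=\eta_3$, a contradiction. For such an
$i$ we have $\eta_j=(d-1)\chi_i+\chi_j\in S_I$ for all $j$. Thus $r_I=3$.

\smallskip
(iii) By (i) and (ii) we may assume that the image $G$ in $\PGL_2(\C)$ is $A_4$,
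$S_4$ or $A_5$. By Lemma~\ref{lem:basic}, we may take for $\Gamma$ its preimage in
$\SL_2(\C)$. The element $-1$ lies in the commutator subgroup, so it acts by $-1$
on $W$, and $d$ is odd. If $G\ne A_4$, the elements of order $3$, and those of
order $5$ if there are any, also lie in the commutator subgroup. They have no
eigenvalue $1$ on $W$, so their orders do not divide $d$. By
Corollary~\ref{cor:coprime}, only the case $G=A_4$, $3\mid d$ remains.

In this case $V$ has a rational character and $\Gamma$ has three linear
characters. An element of order $3$ has eigenvalues $\omega^{\pm1}$ on $V$, and must
have the eigenvalue $1$ on $W$. So $\chi\ne1$. An orbit of four points of $\PP^1$
is defined by a semi-invariant quartic with simple roots. Its gradient is a finite
covariant $V\to V^*\otimes\varepsilon\simeq V\otimes\varepsilon$ of degree $3$, and
$\varepsilon\ne1$ for the reason just given. Applying complex conjugation if
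necessary, we get a finite covariant $F\colon V\to V\otimes\chi$ of degree $3$.
Since $\chi^3=1$, it is also a covariant $W\to W$. Write $d=3^kd'$ with $3\nmid d'$.
Theorem~\ref{th:frob} gives a finite covariant $V\to V$ of degree $d'$, and we
follow it by the $k$-th iterate of $F$.

\smallskip
(iv) By (ii) we may assume that $V$ is the sum of an irreducible plane $U$ and a
line. Changing the lift, we may assume that $\Gamma$ acts trivially on the line.
It then acts faithfully on $U$. By $(\mathrm{C}_d)$, the representation $W$ contains
the trivial one, so $\chi=1$. Let $z$ be the coordinate on the line.

Suppose that some $c\in\Gamma$ acts on $U$ by a scalar $\zeta\ne1$. Then
$(\mathrm{C}_d)$ forces $\zeta^d=\zeta$. If $U^{H,\psi}\ne0$, the group
$H'=H\langle c\rangle$ acts on this space by a character $\psi'$, and
$V^{H',\psi'^d}\subset U^{H,\psi^d}$. So the pair $(U,U)$ satisfies
$(\mathrm{C}_d)$. By (iii) there is a finite covariant $F_U\colon U\to U$ of degree
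$d$, and $(F_U,z^d)$ is a finite covariant of $V$.

Otherwise $\Gamma$ has trivial center and embeds in $\PGL(U)$. The groups $A_4$,
$S_4$, $A_5$ have no faithful representation of dimension $2$. So $\Gamma$ is
dihedral of order $2m$ with $m\ge3$ odd. It is generated by
$(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,z)$ and $(x,y,z)\mapsto(y,x,z)$, where $\zeta$
has order $m$. By $(\mathrm{C}_d)$ we have $d\equiv0,\pm1$ modulo $m$. For
$d\equiv1$ take $(x^d,y^d,z^d)$, and for $d\equiv-1$ take $(y^d,x^d,z^d)$. For
$m\mid d$, put $a=(m+1)/2$ and $b=d-a$, and let $C$ be spanned by the covariants
\begin{gather*}
(xz^{d-1},yz^{d-1},0),\quad(y^{d-1}z,x^{d-1}z,0),\quad(x^ay^b,x^by^a,0),\\
(0,0,z^d),\quad(0,0,x^d+y^d).
\end{gather*}
Where $z\ne0$, the rank of $C$ is at least $1$. It is at least $2$ if moreover
$(x,y)\ne(0,0)$, and it is $3$ if moreover $x^d\ne y^d$. On the line $z=0$, the rank
is at least $1$ everywhere, and it is $2$ where $xy(x^d+y^d)\ne0$. Hence
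Proposition~\ref{prop:count} applies.
\end{proof}

\begin{Lem}\label{lem:five}
Let $V$ and $W$ be faithful irreducible representations of dimension $3$, either of
$3.A_6$ with different central characters, or of $A_5$. Then there is a finite
covariant $V\to W$ of degree $5$.
\end{Lem}

\begin{proof}
The case of $A_5$ follows from that of $3.A_6$ by restriction. Indeed, the two
representations of $3.A_6$ with a given central character restrict to the two
representations of $A_5$.

For $3.A_6$, the representations $\Sym^5V$ and $W$ have the same central character.
From the eigenvalues in \S\ref{ss:groups}, the traces on $\Sym^5V$ of the elements
of order $1,2,4,5$ are $21,-3,1,1$. The traces on $W$ are $3,-1,1$ and
$(1\pm\sqrt5)/2$, and they vanish over the elements of $A_6$ of order $3$. So the
multiplicity of $W$ in $\Sym^5V$ is
\[
\frac1{360}\bigl(21\cdot3+45\cdot3+90+72\bigr)=1.
\]
Hence there is a non-zero covariant of degree $5$. Its zero set in $\PP^2$ is
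invariant. It contains no curve, since there is no invariant curve of degree at
most $5$. By B\'ezout's theorem it then has at most $25$ points. Every orbit is
larger, so the zero set is empty.
\end{proof}

\begin{Thm}\label{th:prim}
For a primitive finite subgroup $G\subset\PGL_3(\C)$, both $D(G)$ and the set of
admissible degrees are given by the following table.
\[
\begin{array}{l|l}
G&\text{degrees}\\ \hline
\text{order }36&d\equiv1\pmod3\\
\text{order }72\text{ or }216&d\equiv1\pmod6\\
A_5&d\equiv1,5,9\pmod{10}\\
\PSL_2(\mathbf F_7)&d\equiv1,9,11\pmod{14}\\
A_6&d\equiv1,19,25\pmod{30}
\end{array}
\]
\end{Thm}

\begin{proof}
We use the lifts of \S\ref{ss:groups}. First let $d$ be admissible. The character
$\chi$ is trivial on the commutator subgroup $\Gamma'$, so $(\mathrm{C}_d)$ has the
following consequences.

Unless $|G|=36$, the group $\Gamma'$ contains an involution. Its eigenvalues are
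$(1,-1,-1)$, which forces $d$ to be odd. In cases (H) and (V), the scalar $\omega$
lies in $\Gamma'$, so $d\equiv1$ modulo $3$. In cases (I) and (V), an element of
order $5$ gives $d\equiv0,\pm1$ modulo $5$. In case (K), an element of order $7$
gives $d\equiv1,2,4$ modulo $7$. These are the congruences of the table.

Conversely, let $d$ be in the table. It remains to show that $d\in D(G)$.

(H) Let $V'$ be a representation of dimension $3$ on which the scalar $\omega$ acts
by $\omega$. Then $V'$ and $V$ are isomorphic as representations of $E$. By Schur's
lemma, $V'\simeq V\otimes\chi$ for some $\chi$. Likewise, if $\omega$ acts by
$\omega^{-1}$, then $V'\simeq V^*\otimes\chi$. For $d\equiv1$ modulo $6$,
Theorem~\ref{th:frob} now gives the result.

Let $|G|=36$. The gradient of the equation of a smooth invariant cubic is a finite
covariant $V\to V^*\otimes\varepsilon$ of degree $2$. Together with
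Theorem~\ref{th:frob}, twisting and complex conjugation, this shows the following.
For every prime $p\ne3$, each representation of the form $V\otimes\chi$ or
$V^*\otimes\chi$ admits a finite covariant of degree $p$ to another one of these
forms. By composition we get a finite covariant $V\to V'$ of degree $d$. The scalar
$\omega$ acts on $V'$ by $\omega^d=\omega$. So $V'\simeq V\otimes\chi$.

(K) Every prime other than $2$ and $7$ is good. Since $d$ is a non-zero square
modulo $7$, the automorphism $\sigma_d$ fixes $\sqrt{-7}$. So
$V^{\sigma_d}\simeq V$, and Theorem~\ref{th:frob} applies.

(I), (V) Write $d=5^kd'$ with $5\nmid d'$. Every prime divisor of $d'$ is good, so
there is a finite covariant $V\to V^{\sigma_{d'}}$ of degree $d'$. If $k=0$, then
$\sigma_d$ fixes the character field, and we are done. If $k\ge1$, we follow this
map by $k$ covariants from Lemma~\ref{lem:five}. In case (I) the last target can be
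either representation of dimension $3$. In case (V) it can be either of the two on
which the scalar $\omega$ acts by $\omega^d=\omega$. In both cases we may choose it
to be $V$.
\end{proof}

Cases (b) and (c) of Theorem~\ref{th:main} follow from
Corollaries~\ref{cor:coprime} and~\ref{cor:large}. Cases (a) and (d) follow from
Proposition~\ref{prop:small} and Theorem~\ref{th:prim}. The last assertion is
Example~\ref{ex:counter}.

\begin{Exam}
Theorem~\ref{th:frob} also reaches many degrees that are not prime to $|G|$. Let
$V$ be the reflection representation of $S_m$, with $m\ge4$. If $p\nmid m$, some
Sylow $p$-subgroup fixes the letter $m$ and permutes the integral basis
$e_i-e_m$ $(i<m)$. So $p$ is good, and every $d$ prime to $m$ lies in $D(S_m)$.
Conversely, $(\mathrm{C}_d)$ for a transposition forces $\chi=1$, and for an
$m$-cycle it then forces $\gcd(d,m)=1$. This recovers the known degrees of
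equivariant systems of parameters for the symmetric group (cf.\ \cite{Ha,BEG}).
\end{Exam}

\begin{Exam}\label{ex:counter}
Consider the group of order $16$
\[
\Gamma=\{\mathrm{diag}(1,\alpha,\beta,\alpha^2\beta)\mid\alpha^4=1,\ \beta^4=\alpha^2\}.
\]
It maps isomorphically onto its image $G\subset\PGL_4(\C)$. We regard $\alpha$ and
$\beta$ as characters. We show that $4$ is admissible, but that $4\notin D(G)$.

Take $\chi=\beta^{-1}$. The characters of $W=V\otimes\chi$ are
$\beta^{-1},\alpha\beta^{-1},1,\alpha^2$. Let $m=\dim V^{H,\psi}\ge1$. Then $\psi^4$
is the restriction of $1$ or of $\alpha^2$, so $W^{H,\psi^4}\ne0$. If $m\ge2$, the
ratio of two distinct characters of $V$ is trivial on $H$. Each such ratio has a
power equal to $\alpha^2$. So $\alpha^2$ is trivial on $H$, $\psi^4=1$, and
$\dim W^{H,1}\ge2$. If $m\ge3$, then $\psi=\beta|_H$, and $W^{H,1}=V^{H,\psi}$ has
dimension $m$. Thus $(\mathrm{C}_4)$ holds.

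Now let $F=(F_1,\dots,F_4)\colon V\to V\otimes\chi$ be a finite covariant of degree
$4$, for any $\chi$. By Lemma~\ref{lem:basic}\,(i), both $1$ and $\alpha^2$ occur in
$V\otimes\chi$. The only two characters of $V$ with ratio $\alpha^2$ are $\beta$ and
$\alpha^2\beta$. Exchanging the coordinates $x_3$ and $x_4$ normalizes $\Gamma$, so
we may assume $\chi=\beta^{-1}$. Then $F_1$ and $F_2$ transform by
$\beta^{-1}=\alpha^2\beta^3$ and by $\alpha\beta^{-1}=\alpha^3\beta^3$. A quartic
monomial $x_1^ax_2^bx_3^c$ transforms by $\alpha^b\beta^c$. This can equal one of
these two characters only if $c=3$ and $b\ge2$, which is impossible. So $F_1$ and
$F_2$ vanish on the plane $x_4=0$. The forms $F_3$ and $F_4$ have a common zero on
this plane, which contradicts finiteness.
\end{Exam}

\begin{Rem}
For $N\ge3$, the degrees left undecided by Theorem~\ref{th:main} are among the
admissible $d<|G|-1$ that have a common factor with $|G|$. The obstruction in
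Example~\ref{ex:counter} comes from a coordinate subspace of a reducible
representation. We do not know whether an admissible degree can be missing from
$D(G)$ when $V$ is irreducible.
\end{Rem}

\end{document}
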